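\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{statement*}{Statement}
\numberwithin{equation}{section}

\newcommand{\mfa}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\HCc}{\mathbf c}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gap}[1]{\big|\,|t|-#1\,\big|}

\begin{document}

\title[Kernel estimates for the shifted wave equation]{A short proof of the kernel estimates for the shifted wave equation on noncompact symmetric spaces}
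\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta_\rho$ be the Laplacian of a symmetric space of the noncompact type, shifted so that its spectrum starts at $0$. We give a short proof of the pointwise estimates of Kuznetsova and Song for the kernel of $e^{it\sqrt{\Delta_\rho}}\psi(\sqrt{\Delta_\rho})$. The kernel is compared, on the whole closed Weyl chamber at once, with the Fourier transform of a radial function on the Euclidean space whose dimension is the pseudo-dimension. The logarithmic factors of the original estimates disappear, and so does the one in the resulting $L^1$ bound for the distinguished Laplacian. We also show that, when $\psi$ vanishes to high order at $0$, the original statement needs more derivatives than it lists, and we find the exact number.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected noncompact semisimple Lie group $G$ with finite centre and a maximal compact subgroup $K$. If $\Delta$ is the Laplace--Beltrami operator of $S=G/K$, then $\Delta_\rho=-\Delta-|\rho|^2$ has spectrum $[0,\infty)$. The wave equation for $\Delta_\rho$ leads to the operators
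\[
e^{it\sqrt{\Delta_\rho}}\,\psi\big(\sqrt{\Delta_\rho}\big),\qquad t\in\R,
\]
which act by convolution with $K$-biinvariant kernels $k_t$.

For hyperbolic spaces these kernels are studied in \cite{APV}. In higher rank, the unshifted equation was treated by Zhang \cite{Zhang} for complex groups and by Anker and Zhang \cite{AZ} in general. The shifted equation in higher rank is the subject of the paper \cite{KS} by Kuznetsova and Song.

To quote their result, write $n=\dim S$, let $l$ be the rank, $d$ the number of positive indivisible roots, and $\nu=2d+l$. Let $x^+$ be the Cartan projection of $x\in G$. For $\psi\in C^p([0,\infty))$ put
\[
\|\psi\|_{p,s}=\max_{0\le j\le p}\int_0^\infty|\psi^{(j)}(r)|\,(1+r)^s\,dr .
\]
We say that $\psi$ \emph{vanishes to order $b$} if $\psi^{(j)}(0)=0$ for $0\le j<b$. For $b=0$ this is no condition.

\begin{statement*}[{\cite[Theorem 4.1]{KS}}]
Suppose that $\psi$ vanishes to order $b$, where $b=0$ or $b\le p-2$, and write $h=|x^+|$. The following hold with constants $C_G\|\psi\|_{p,s}$, the last three for large $|t|$.
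\begin{enumerate}
\item For $p=\nu$, $s=n-1$ and $t\ne0$,
\[
|k_t(x)|\lesssim|t|^{-\nu}(1+h)^\nu\varphi_0(x)\lesssim|t|^{-\nu}(1+h)^{\nu+d}e^{-\rho(x^+)}.
\]
\item For $p=\lfloor l/2\rfloor$, $s=7(n-l)+1$ and $h\le3|t|$,
\[
|k_t(x)|\lesssim|t|^{(1-l)/2}(\log|t|)^de^{-\rho(x^+)}.
\]
\item For $p=2d+\lfloor l/2\rfloor$, $s=\max\big(7(n-l)+1,\ n+2d+(l+\lfloor l/2\rfloor-3)/2\big)$ and $h>3|t|$,
\[
|k_t(x)|\lesssim h^{-d-b-l}e^{-\rho(x^+)}.
\]
\item For some $\delta=\delta(G)$, if $\log|t|<h\le3|t|$ and $\gap h>\delta\log|t|$, then
\[
|k_t(x)|\lesssim\Big(h^{-d-b-l}+h^{\frac{1-l}2}\gap h^{-d-b-\frac{l+1}2}\Big)(\log|t|)^{2(2d+b+l)+1}e^{-\rho(x^+)}.
\]
\end{enumerate}
\end{statement*}

Part (4) lists no $p$ and $s$ of its own; its proof uses those of (3). Part (1) is an integration by parts, and we prove it in essentially the same way as \cite{KS}. The work lies in (2)--(4). In \cite{KS} they are obtained region by region. One ingredient is the asymptotics of spherical functions along parabolic subgroups \cite[Theorem 5.9.3]{GV}, with exponents made explicit in \cite{KS0}. The other is a stationary phase expansion whose remainders are followed in detail. We know of no other proof.

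We replace (2)--(4) by a single inequality.

\begin{theorem*}[Theorem \ref{main}(b)]
Let $s_0=2n+d+l+1$, and let $\psi\in C^p([0,\infty))$ vanish to order $b\le p$. For all $t\in\R$ and $x\in G$, with $h=|x^+|$,
\[
|k_t(x)|\lesssim\|\psi\|_{p,s_0}\,(1+h)^{-\frac{l-1}2}\big(1+\gap h\big)^{-\min(p,\;d+b+\frac{l+1}2)}\,e^{-\rho(x^+)} .
\]
\end{theorem*}

Since $s_0<7(n-l)+1$, this gives (2) without the logarithm. It also gives (3) and (4), without logarithms, whenever
\begin{equation}\label{pb}
p\ge d+b+\tfrac{l+1}2 .
\end{equation}

Condition \eqref{pb} calls for a correction to the quoted statement. For $p=2d+\lfloor l/2\rfloor$ it means $b\le d-1$. In the remaining range $d\le b\le p-2$, parts (3) and (4) are false as printed: Proposition \ref{counter} shows that \eqref{pb} is necessary for each of them. The condition is in fact required by \cite[Lemma 4.10]{KS}, on which these two parts rest, and the applications in \cite{KS} use only $b=0$ and $b=1$. So we prove every true case of the statement, and we prove (3) and (4) for every $b$ with the least possible number of derivatives.

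The proof has three steps.
\begin{itemize}
\item The Harish-Chandra series blows up at the walls of the Weyl chamber. We show that its product with the Cartan density does not (Lemma \ref{series}).
\item By local elliptic regularity, point values are controlled by local $L^1$ norms. These norms carry exactly the Cartan density, so the walls need no separate treatment (Lemma \ref{local}).
\item Up to a factor holomorphic in a tube, $\HCc^{-1}$ is a harmonic polynomial of degree $d$. The Bochner--Hecke identity then leaves a one-dimensional Bessel integral, the same as for a radial function on $\R^\nu$ (Theorem \ref{compare}).
\end{itemize}

Several of these ideas have older sources. Multiplying the series by the square root of the density, and estimating the resulting recursion, is due to Gangolli \cite{Gangolli}; see also \cite{NPP}. His polynomial bound on the coefficients is normally used away from the walls. What we add is a specific majorant, for which we know no reference. Reaching the walls through a local inequality is in the spirit of Anker and Ji \cite{AJ}, who use Harnack inequalities for positive kernels. The reduction to Bessel functions in dimension $\nu$ is classical for complex groups, where $\HCc^{-1}$ is a polynomial; see \cite{Zhang} for the wave equation.

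Section \ref{sec-prelim} lists the standard facts that we use. Section \ref{sec-compare} compares the kernel of a general function of $\Delta_\rho$ with a Euclidean one, and Section \ref{sec-main} deduces the wave estimates. Section \ref{sec-L1}, which is not needed for the main theorem, removes the logarithm from the $L^1$ bound of \cite{KS} for the distinguished Laplacian.

\section{Notations and Preliminaries}\label{sec-prelim}

The constants in $\lesssim$ depend only on $G$ and on integer parameters such as $p$ and $b$. General references for this section are \cite[Chapter IV]{Helgason} and \cite{GV}.

\subsection{Symmetric spaces}
Let $G=NAK$ be an Iwasawa decomposition, and let $\mfa$ be the Lie algebra of $A$, identified with its dual by the Killing form. We write $\Sigma^+$ for the positive roots, $\Sigma_r^+$ for the indivisible ones, $m_\alpha$ for the multiplicities (zero if $\alpha$ is not a root), $W$ for the Weyl group and $\mfa^+$ for the open positive chamber. As usual $\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$. We have $1\le l\le d\le n-l$, hence $\nu\ge3$ and
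\begin{equation}\label{s0}
s_0:=2n+d+l+1\le6(n-l)+1 .
\end{equation}

The projections $A(x)\in\mfa$ and $x^+\in\overline{\mfa^+}$ are defined by $x\in Ne^{A(x)}K$ and $x\in Ke^{x^+}K$. Neither increases distances (for the second, see \cite[Lemma 2.1.2]{AJ}):
\begin{equation}\label{lip}
|A(x)-A(y)|\le\dist(xK,yK),\qquad|x^+-y^+|\le\dist(xK,yK).
\end{equation}
In particular $|A(kx)|\le|x^+|$ for $k\in K$. Integration in Cartan coordinates reads
\begin{equation}\label{cartan}
\int_Sf=C\int_{\mfa^+}\int_Kf(ke^H)\,dk\,D(H)\,dH,\qquad D=\prod_{\alpha\in\Sigma^+}(2\sinh\alpha)^{m_\alpha}\le e^{2\rho}.
\end{equation}

Put $\omega=D^{1/2}$, and let $\Delta_\mfa$ be the flat Laplacian of $\mfa$. The radial part of $\Delta$ on $\mfa^+$ is $\Delta_\mfa+2\ip{\nabla\log\omega,\nabla}$. Moreover,
\begin{equation}\label{V}
\Delta_\mfa\,\omega^{\pm1}=(|\rho|^2+V_\pm)\,\omega^{\pm1},\qquad
V_\pm=\sum_{\alpha\in\Sigma^+}\frac{m_\alpha(m_\alpha+2m_{2\alpha}\mp2)\,|\alpha|^2}{4\sinh^2\alpha}.
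\end{equation}
With the upper sign this is a classical identity \cite[Part I, Theorem 2.1.1]{HS}. The lower sign follows from it, because
\[
\omega\,\Delta_\mfa\omega^{-1}-\omega^{-1}\Delta_\mfa\omega=-2\Delta_\mfa\log\omega=\sum_{\alpha\in\Sigma^+}m_\alpha|\alpha|^2\sinh^{-2}\alpha .
\]

\subsection{Spherical functions}
The spherical functions
\begin{equation}\label{phi}
\varphi_\lambda(x)=\int_Ke^{\ip{i\lambda+\rho,\,A(kx)}}\,dk
\end{equation}
satisfy $\Delta\varphi_\lambda=-(\ip{\lambda,\lambda}+|\rho|^2)\varphi_\lambda$, as well as
\begin{equation}\label{phi0}
\varphi_{-i\rho}\equiv1,\qquad\varphi_0(x)\lesssim(1+|x^+|)^de^{-\rho(x^+)} .
\end{equation}
The kernel of $F(\sqrt{\Delta_\rho})$ is
\begin{equation}\label{inv}
k_F(x)=C\int_\mfa F(|\lambda|)\,\varphi_\lambda(x)\,|\HCc(\lambda)|^{-2}\,d\lambda ,
\end{equation}
where $|\HCc(\lambda)|^2=\HCc(\lambda)\HCc(-\lambda)$ is $W$-invariant. Thus $k_t=k_F$ with $F(r)=e^{itr}\psi(r)$.

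Let $\Lambda$ be the set of combinations of the $2\alpha$, $\alpha\in\Sigma^+$, with nonnegative integer coefficients. For regular $\lambda\in\mfa$ and $H\in\mfa^+$, Harish-Chandra's expansion \cite[Chapter IV, \S5]{Helgason} is
\begin{equation}\label{HC}
\varphi_\lambda(e^H)=\sum_{w\in W}\HCc(w\lambda)\Phi_{w\lambda}(H),\qquad
\Phi_\lambda=e^{i\lambda-\rho}\sum_{\mu\in\Lambda}\Gamma_\mu(\lambda)e^{-\mu},\quad\Gamma_0=1 .
\end{equation}
The series converges absolutely on $\mfa^+$ and may be differentiated termwise. Its sum $\Phi_\lambda$ is an eigenfunction of the radial part of $\Delta$ with eigenvalue $-|\lambda|^2-|\rho|^2$.

By the Gindikin--Karpelevich and Stirling formulas, $\HCc(-\lambda)^{-1}$ is a product, over $\alpha\in\Sigma_r^+$, of functions of $z=\ip{\alpha,\lambda}$. Each factor is holomorphic in a strip around $\R$, vanishes at $z=0$, and is $O((1+|z|)^{(m_\alpha+m_{2\alpha})/2})$. So, for small $\eps>0$,
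\begin{equation}\label{c}
\HCc(-\lambda)^{-1}=\bpi(\lambda)\beta(\lambda),\qquad\bpi(\lambda)=\prod_{\alpha\in\Sigma_r^+}\ip{\alpha,\lambda},\qquad|\beta|+|\bpi\beta|\lesssim(1+|\lambda|)^{\frac{n-l}2},
\end{equation}
with $\beta$ holomorphic in the tube $T=\{\lambda\in\mfa_{\mathbb C}:|\operatorname{Im}\lambda|<\eps\}$. We fix such an $\eps\le\frac12$, small enough that $|\mu|\ge4\eps$ for all nonzero $\mu\in\Lambda$.

\subsection{Bessel functions}
Put $\cJ(z)=z^{1-\nu/2}J_{\nu/2-1}(z)$, the Fourier transform of the unit sphere of $\R^\nu$ up to a constant. It is smooth at $0$. Together with the usual asymptotics at infinity \cite[Chapter VIII]{Stein}, this gives
\begin{equation}\label{bessel}
\cJ(z)=e^{iz}B_+(z)+e^{-iz}B_-(z),\qquad|B_\pm^{(j)}(z)|\lesssim z^{-\frac{\nu-1}2-j}\quad(z>0,\ j\ge0).
\end{equation}

The polynomial $\bpi$ is harmonic. Indeed, $\Delta_\mfa\bpi$ is $W$-skew, so it vanishes on $d$ distinct hyperplanes, and its degree is less than $d$. Hence the Bochner--Hecke identity \cite[Chapter IV, Theorem 3.10]{SW} applies: if $f(|\lambda|)\bpi(\lambda)$ is integrable, then
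\begin{equation}\label{BH}
\int_\mfa f(|\lambda|)\bpi(\lambda)e^{i\ip{\lambda,X}}\,d\lambda=c\,\bpi(X)\int_0^\infty f(r)\cJ(r|X|)\,r^{\nu-1}\,dr\qquad(X\ne0).
\end{equation}
For $l=1$ this is the sine transform.

\section{Comparison with a Euclidean kernel}\label{sec-compare}

In this section $F$ is any Borel function with $\int_0^\infty|F(r)|(1+r)^{s_0}dr<\infty$. Put
\[
E_F(h)=\int_0^\infty F(r)(1+r^2)^{n+1}\cJ(rh)\,r^{\nu-1}\,dr,\qquad h>0 .
\]
Up to a constant, this is the Fourier transform of $F(|\cdot|)(1+|\cdot|^2)^{n+1}$ on $\R^\nu$.

\begin{theorem}\label{compare}
For every $H\in\overline{\mfa^+}$,
\[
|k_F(e^H)|\lesssim e^{-\rho(H)}\int_\mfa e^{-\eps|H-X|}\,|X|^d\,\big|E_F(|X|)\big|\,dX .
\]
\end{theorem}

\subsection{The Harish-Chandra series up to the walls}

\begin{lemma}\label{series}
For $H\in\mfa^+$, the function
\[
\Theta_H(\lambda)=D(H)\,e^{-\ip{i\lambda+\rho,H}}\,\Phi_\lambda(H)
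\]
extends holomorphically to $T$, and it is bounded there uniformly in $H$.
\end{lemma}

\begin{proof}
We majorize the series of $\omega\Phi_\lambda$ by that of $\omega^{-1}$. Write
\[
\omega\Phi_\lambda=e^{i\lambda}\sum_{\mu\in\Lambda}a_\mu(\lambda)e^{-\mu},\qquad
\omega^{-1}=e^{-\rho}\prod_{\alpha\in\Sigma^+}(1-e^{-2\alpha})^{-m_\alpha/2}=e^{-\rho}\sum_{\mu\in\Lambda}g_\mu e^{-\mu}.
\]
Here $a_0=g_0=1$, and every $g_\mu$ is positive.

Using $(4\sinh^2\alpha)^{-1}=\sum_{j\ge1}je^{-2j\alpha}$, expand $V_\pm=\sum_{\eta\in\Lambda\setminus\{0\}}v^\pm_\eta e^{-\eta}$. Since $|y-2|<y+2$ for $y>0$, formula \eqref{V} provides $\theta\in(0,1)$ with
\[
|v_\eta^+|\le\theta\,v_\eta^-\qquad\text{for all }\eta .
\]
By \eqref{V} and the radial equation, $\Delta_\mfa(\omega\Phi_\lambda)=(V_+-|\lambda|^2)\,\omega\Phi_\lambda$. Compare coefficients here and in the equation \eqref{V} for $\omega^{-1}$:
\begin{align*}
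\big(|\mu|^2-2i\ip{\mu,\lambda}\big)\,a_\mu&=\sum_\eta v^+_\eta\,a_{\mu-\eta},\\
\big(|\mu|^2+2\ip{\mu,\rho}\big)\,g_\mu&=\sum_\eta v^-_\eta\,g_{\mu-\eta}.
\end{align*}
The sums are finite; they run over the nonzero $\eta\in\Lambda$ with $\mu-\eta\in\Lambda$.

For $\lambda\in T$ and $\mu\ne0$ we have
\[
\big||\mu|^2-2i\ip{\mu,\lambda}\big|\ge|\mu|^2-2\eps|\mu|\ge\tfrac12|\mu|^2 ,
\]
so each $a_\mu$ extends to a bounded holomorphic function on $T$. As $\theta<1$, all but finitely many $\mu$ satisfy
\[
|\mu|^2-2\eps|\mu|\ge\theta\big(|\mu|^2+2\ip{\mu,\rho}\big).
\]
Choose $C$ so that $|a_\mu|\le Cg_\mu$ on $T$ for $\mu=0$ and for the finitely many exceptions. For any other $\mu$, induction on $\ip{\mu,\rho}$ gives
\[
|a_\mu|\le\frac{\theta\sum_\eta v_\eta^-\,Cg_{\mu-\eta}}{\theta\big(|\mu|^2+2\ip{\mu,\rho}\big)}=Cg_\mu .
\]
Hence the series $\Theta_H=e^{-\rho(H)}\omega(H)\sum_\mu a_\mu e^{-\mu(H)}$ converges uniformly on $T$, and
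\[
|\Theta_H|\le Ce^{-\rho(H)}\omega(H)\sum_\mu g_\mu e^{-\mu(H)}=C .\qedhere
\]
\end{proof}

\subsection{From averages to point values}
Let $M$ be the integer with $n<2M\le n+2$.

\begin{lemma}\label{local}
If $u\in C^{2M}(S)$ is $K$-invariant and $H\in\overline{\mfa^+}$, then
\[
|u(e^H)|\lesssim e^{-2\rho(H)}\int_{Y\in\mfa^+,\ |Y-H|\le1}\big(|u|+|\Delta^Mu|\big)(e^Y)\,D(Y)\,dY .
\]
\end{lemma}

\begin{proof}
Put $f=|u|+|\Delta^Mu|$. The elliptic operator $\Delta^M$ has a parametrix of order $-2M<-n$ \cite[Theorem 18.1.24]{Hormander}. Its kernel is therefore continuous, and we may cut it off to distance $1$ from the diagonal. This gives $|u(x)|\lesssim\int_{B(x,1)}f$ at the origin, and by homogeneity at every $x\in S$ with the same constant. By \eqref{cartan},
\[
|u(e^H)|\lesssim\int_{\mfa^+}f(e^Y)\,|K_Y|\,D(Y)\,dY,\qquad K_Y=\{k\in K:\dist(ke^YK,e^HK)\le1\}.
\]
By \eqref{lip}, the set $K_Y$ is empty unless $|Y-H|\le1$, and $|A(ke^Y)-H|\le1$ for $k\in K_Y$. So \eqref{phi} and \eqref{phi0} give
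\[
1=\varphi_{-i\rho}(e^Y)=\int_Ke^{2\rho(A(ke^Y))}\,dk\ge|K_Y|\,e^{2\rho(H)-2|\rho|}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{compare}}
Since $2M+n-1\le s_0$, we may differentiate \eqref{inv} up to $2M$ times under the integral sign. Let $j\in\{0,M\}$ and $Y\in\mfa^+$. Insert \eqref{HC} into \eqref{inv}. The $|W|$ terms give equal integrals, so
\[
(-\Delta)^jk_F(e^Y)=C\int_\mfa F(|\lambda|)\,(|\lambda|^2+|\rho|^2)^j\,\Phi_\lambda(Y)\,\HCc(-\lambda)^{-1}\,d\lambda .
\]
By \eqref{c} this can be written as
\begin{equation}\label{key}
e^{-\rho(Y)}D(Y)\,(-\Delta)^jk_F(e^Y)=C\int_\mfa F(|\lambda|)(1+|\lambda|^2)^{n+1}\,\bpi(\lambda)\,\sigma(\lambda)\,e^{i\ip{\lambda,Y}}\,d\lambda ,
\end{equation}
where
\[
\sigma(\lambda)=\Theta_Y(\lambda)\,\beta(\lambda)\,\frac{(\ip{\lambda,\lambda}+|\rho|^2)^j}{(1+\ip{\lambda,\lambda})^{n+1}} .
\]

By Lemma \ref{series} and \eqref{c}, the function $\sigma$ is holomorphic in $T$. As $2j\le n+2$, it satisfies $|\sigma(\lambda)|\lesssim(1+|\lambda|)^{-(n+l)/2}$ there, uniformly in $Y$. This bound is integrable over $\mfa$ because $n>l$. Shifting the contour in the Fourier integral of $\sigma$, we obtain
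\[
\sigma(\lambda)=\int_\mfa\hat\sigma(Z)\,e^{-i\ip{\lambda,Z}}\,dZ,\qquad|\hat\sigma(Z)|\lesssim e^{-\eps|Z|}.
\]

Substitute this in \eqref{key}. Fubini's theorem applies because $2n+2+d+l-1=s_0$. By \eqref{BH}, the right-hand side of \eqref{key} is a constant multiple of $\int_\mfa\hat\sigma(Y-X)\bpi(X)E_F(|X|)\,dX$. Therefore
\[
D(Y)\,|\Delta^jk_F(e^Y)|\lesssim e^{\rho(Y)}\int_\mfa e^{-\eps|Y-X|}\,|X|^d\,\big|E_F(|X|)\big|\,dX .
\]
If $|Y-H|\le1$, replacing $Y$ by $H$ changes the right-hand side by a bounded factor. Lemma \ref{local} finishes the proof.\qed

\section{Global estimates for the wave kernel}\label{sec-main}

\begin{theorem}\label{main}
Let $0\le b\le p$ be integers, and let $\psi\in C^p([0,\infty))$ vanish to order $b$. For all $t\in\R$ and $x\in G$, with $h=|x^+|$, each of the following holds whenever the norm in it is finite:
\begin{align*}
\textup{(a)}\quad|k_t(x)|&\lesssim\|\psi\|_{p,n-1}\Big(\frac{1+h}{1+|t|}\Big)^{\min(p,\,\nu+b)}\varphi_0(x),\\
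\textup{(b)}\quad|k_t(x)|&\lesssim\|\psi\|_{p,s_0}\,(1+h)^{-\frac{l-1}2}\big(1+\gap h\big)^{-\min(p,\;d+b+\frac{l+1}2)}\,e^{-\rho(x^+)} .
\end{align*}
\end{theorem}

\begin{corollary}\label{four}
Parts \textup{(1)} and \textup{(2)} of the statement in the Introduction hold. Parts \textup{(3)} and \textup{(4)} hold for all $p$ and $b$ satisfying \eqref{pb}, in particular for $p=2d+\lfloor l/2\rfloor$ and $b\le d-1$. In \textup{(2)--(4)} the logarithmic factors may be omitted, and $s=s_0$ suffices.
\end{corollary}

\begin{proof}
Part (1) is (a) with $p=\nu$ and $b=0$, followed by \eqref{phi0}. In the other parts $s\ge s_0$ by \eqref{s0}, so (b) applies. For (2), take $b=0$ and use
\[
\lfloor l/2\rfloor\ge\tfrac{l-1}2,\qquad(1+h)\big(1+\gap h\big)\ge1+|t| .
\]
Under \eqref{pb}, the minimum in (b) equals $d+b+\frac{l+1}2$. The right-hand side of (b) is then bounded by the second term of (4), without the logarithm. If $h>3|t|$, then $\gap h\ge\frac23h$, and (b) gives (3).
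\end{proof}

\subsection{An oscillating integral on the half-line}
Both parts of the theorem come from one elementary estimate.

\begin{lemma}\label{osc}
Let $\gamma>1$ and $s\ge0$. Suppose that $q\in C^\infty((0,\infty))$ satisfies, for every $j\ge0$,
\[
|q^{(j)}(r)|\le C_jr^{\gamma-1-j}\quad(0<r\le1),\qquad|q^{(j)}(r)|\le C_jr^s\quad(r\ge1).
\]
If $\psi\in C^p([0,\infty))$ vanishes to order $b\le p$ and $\|\psi\|_{p,s}<\infty$, then for all $v\in\R$
\[
\Big|\int_0^\infty e^{ivr}\psi(r)q(r)\,dr\Big|\le C\,\|\psi\|_{p,s}\,(1+|v|)^{-\min(p,\,\gamma+b)} .
\]
The constant depends only on $\gamma,s,p$ and the $C_j$.
\end{lemma}

\begin{proof}
Let $\|\psi\|_{p,s}=1$. The integral is bounded, so we may assume $|v|\ge1$ and $p\ge1$. For $j<p$ we have $|\psi^{(j)}(0)|\le\int_0^\infty|\psi^{(j+1)}|\le1$. Write
\[
\psi(r)=P(r)e^{-r}+\psi_1(r),
\]
where $P$ is the Taylor polynomial of $e^r\psi(r)$ of degree $p-1$ at $0$. Then $P$ has bounded coefficients and is divisible by $r^b$. The remainder $\psi_1$ vanishes to order $p$, and $\|\psi_1\|_{p,s}\lesssim1$.

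By Taylor's formula, $|\psi_1^{(j)}(r)|\lesssim r^{p-1-j}$ for $j<p$. So on $(0,1]$
\[
|(\psi_1q)^{(j)}|\lesssim r^{\gamma-1}\quad(j<p),\qquad|(\psi_1q)^{(p)}|\lesssim|\psi_1^{(p)}|+r^{\gamma-2}.
\]
On $[1,\infty)$, all derivatives of $\psi_1q$ up to order $p$ have bounded $L^1$ norms. Since $\gamma>1$, we can integrate by parts $p$ times without boundary terms, and $\psi_1$ contributes $O(|v|^{-p})$.

The function $f=Pe^{-r}q$ is smooth on $(0,\infty)$, and $|f^{(j)}(r)|\lesssim r^{\gamma+b-1-j}$ for all $r>0$ and all $j$. Take an integer $j>\gamma+b$ and a smooth function $0\le\zeta\le1$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then
\[
\Big|\int_0^\infty e^{ivr}f(r)\,dr\Big|\le\int_0^{2/|v|}|f|\,dr+|v|^{-j}\int_{1/|v|}^\infty\big|\partial_r^j\big(\zeta(|v|r)f(r)\big)\big|\,dr\lesssim|v|^{-\gamma-b}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We use repeatedly the inequality
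\begin{equation}\label{peetre}
(1+|y|)^{-1}\le(1+|y'|)^{-1}(1+|y-y'|).
\end{equation}

\smallskip\noindent\textbf{Estimate (a).}
By \eqref{phi} and \eqref{inv}, in polar coordinates $\lambda=r\xi$,
\[
k_t(x)=C\int_Ke^{\rho(A(kx))}\int_{|\xi|=1}\int_0^\infty e^{i(t+\ip{\xi,A(kx)})r}\,\psi(r)\,q_\xi(r)\,dr\,d\xi\,dk,
\]
where
\[
q_\xi(r)=r^{l-1}|\HCc(r\xi)|^{-2}=r^{\nu-1}\bpi(\xi)^2|\beta(r\xi)|^2 .
\]
By \eqref{c} and Cauchy's inequalities, $q_\xi$ satisfies the hypothesis of Lemma \ref{osc} with $\gamma=\nu$ and $s=n-1$, uniformly in $\xi$. Since $|\ip{\xi,A(kx)}|\le h$, the lemma and \eqref{peetre} bound the inner integral by a constant times
\[
\|\psi\|_{p,n-1}\Big(\frac{1+h}{1+|t|}\Big)^{\min(p,\,\nu+b)} .
\]
The remaining integral over $K$ is $\varphi_0(x)$.

\smallskip\noindent\textbf{Estimate (b).}
Let $F(r)=e^{itr}\psi(r)$ and $y>0$. By \eqref{bessel},
\[
E_F(y)=y^{-\frac{\nu-1}2}\sum_\pm\int_0^\infty e^{i(t\pm y)r}\psi(r)\,q_\pm(r)\,dr,
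\]
where $q_\pm(r)=y^{\frac{\nu-1}2}B_\pm(ry)\,r^{\nu-1}(1+r^2)^{n+1}$. Uniformly in $y$,
\[
|q_\pm^{(j)}(r)|\lesssim r^{\frac{\nu-1}2-j}(1+r)^{2n+2},
\]
and $\frac{\nu-1}2+2n+2\le s_0$. So Lemma \ref{osc} applies with $\gamma=\frac{\nu+1}2=d+\frac{l+1}2$ and $s=s_0$. Put $\kappa=\min(p,\,d+b+\frac{l+1}2)$. As $|t\pm y|\ge\gap y$, we get
\begin{equation}\label{E}
y^d\,|E_F(y)|\lesssim\|\psi\|_{p,s_0}\;y^{-\frac{l-1}2}\big(1+\gap y\big)^{-\kappa}.
\end{equation}

Insert this in Theorem \ref{compare} with $H=x^+$. By \eqref{peetre}, $|k_t(x)|$ is at most a constant times the right-hand side of (b) multiplied by
\[
\int_\mfa e^{-\eps|H-X|}\,(1+|H-X|)^{\kappa+\frac{l-1}2}\,\big(1+|X|^{-1}\big)^{\frac{l-1}2}\,dX .
\]
The last factor is integrable on the unit ball and bounded outside it. Hence the integral is bounded uniformly in $H$.\qed

\subsection{The number of derivatives cannot be lowered}

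\begin{proposition}\label{counter}
Let $p,b\ge0$ be integers with $p<d+b+\frac{l+1}2$. There is a function $\psi\in C^p([0,\infty))$ supported in $[1,2]$ for which the bounds \textup{(3)} and \textup{(4)} of the Introduction both fail.
\end{proposition}

\begin{proof}
Fix a nonzero $\chi\in C_c^\infty((1,2))$. For $\tau\ge1$, let $u_\tau$ be the kernel \eqref{inv} of $F(r)=e^{i\tau r}\chi(r)$. By Theorem \ref{main}(b), for every integer $L\ge0$,
\begin{equation}\label{u}
|u_\tau(x)|\lesssim_{\chi,L}(1+|x^+|)^{-\frac{l-1}2}\big(1+\big|\tau-|x^+|\big|\big)^{-L}e^{-\rho(x^+)}.
\end{equation}
By the Plancherel theorem, $\|u_\tau\|_2$ is a positive constant independent of $\tau$. By \eqref{u} with $L=1$ and \eqref{cartan}, the region $\big|\tau-|x^+|\big|>R$ contributes $O(1/R)$ to $\|u_\tau\|_2^2$. Fix $R$ so that this is at most half of the total. The shell $\big|\tau-|H|\big|\le R$ in $\mfa$ has volume $O(\tau^{l-1})$, and $D\le e^{2\rho}$. So there is a point $x_\tau$ with
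\[
\big|\tau-|x_\tau^+|\big|\le R,\qquad|u_\tau(x_\tau)|\gtrsim\tau^{-\frac{l-1}2}e^{-\rho(x_\tau^+)} .
\]

Now put
\[
\psi(r)=\chi(r)\sum_{m\ge1}2^{-m(p+1/4)}e^{i2^mr}.
\]
This function is of class $C^p$, and $k_t=\sum_m2^{-m(p+1/4)}u_{t+2^m}$. Let $0\le t\le2^j$ and $x=x_{t+2^j}$, so that $h=|x^+|=t+2^j+O(1)$. For $m\ne j$ we have $|t+2^m-h|\ge2^{j-1}-R$. By \eqref{u} with $L=p+1$, the terms with $m\ne j$ are negligible for large $j$. Thus $h\asymp h-t\asymp2^j$ and
\[
|k_t(x)|\,e^{\rho(x^+)}\gtrsim h^{-p-\frac14-\frac{l-1}2}\ge h^{-d-b-l+\frac14},
\]
where we used $p\le d+b+\frac l2$. Letting $j\to\infty$ with $t$ fixed contradicts (3). Letting $j\to\infty$ with $t=2^j$ contradicts (4).
\end{proof}

\section{$L^1$ bounds for the distinguished Laplacian}\label{sec-L1}

Let $\cL$ be the distinguished Laplacian on the solvable group $S\simeq NA$, and let $k_{F,\cL}$ be the kernel of $F(\sqrt\cL)$. All we need about it is the formula \cite[Lemma 1.3]{CGHM}
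\begin{equation}\label{L1}
\|k_{F,\cL}\|_1=C\int_{\mfa^+}|k_F(e^H)|\,\varphi_0(e^H)\,D(H)\,dH .
\end{equation}
The next bound is obtained in \cite[Theorem 7.5]{KS} with an additional power of $\log|t|$. There it requires a separate analysis of the Poisson kernel on $S$.

\begin{theorem}
Let $p>\frac{\nu+1}2$, $\psi\in C^p([0,\infty))$ and $F(r)=e^{itr}\psi(r)$. Then for all $t\in\R$
\[
\|k_{F,\cL}\|_1\lesssim\|\psi\|_{p,s_0}\,(1+|t|)^{\frac{\nu-1}2}.
\]
\end{theorem}

\begin{proof}
By \eqref{L1}, \eqref{phi0} and Theorem \ref{compare},
\begin{equation}\label{L1E}
\|k_{F,\cL}\|_1\lesssim\int_0^\infty(1+y)^d\,y^{d+l-1}\,|E_F(y)|\,dy .
\end{equation}
Suppose first that $\psi(0)=0$. Then \eqref{E} holds with $b=1$, so with some $\kappa>\frac{\nu+1}2$. The integrand in \eqref{L1E} is at most a constant times
\[
\|\psi\|_{p,s_0}(1+y)^{\frac{\nu-1}2}\big(1+\gap y\big)^{-\kappa},
\]
and \eqref{peetre} gives the claim.

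Since $|\psi(0)|\le\|\psi\|_{p,s_0}$, it remains to treat one function with $\psi(0)=1$. Take $\psi(r)=e^{-r}(1+r^2)^{-n-1}$. Then $E_F$ is the Poisson kernel of $\R^\nu$ at the complex time $z=1-it$, that is, $E_F(y)=Cz(z^2+y^2)^{-(\nu+1)/2}$. Now
\[
|z^2+y^2|\asymp(1+|t|+y)\big(1+\gap y\big),\qquad1+|t|+y\lesssim(1+|t|)\big(1+\gap y\big).
\]
As $\nu\ge3$, the integrand in \eqref{L1E} is at most a constant times
\[
(1+|t|)\,(1+|t|+y)^{\frac{\nu-3}2}\big(1+\gap y\big)^{-\frac{\nu+1}2}\lesssim(1+|t|)^{\frac{\nu-1}2}\big(1+\gap y\big)^{-2}.
\]
Integrating in $y$ completes the proof.
\end{proof}

\end{document}
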